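# Participation number of Fock states in the bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Yukalov and Ziegler measured Hilbert-space localization in the bosonic Josephson junction by the participation number $\mathcal N_\infty$. For the state $|N/2,N/2\rangle$ they reported the scaling $\mathcal N_\infty\propto(N+1)^{0.84}$. We prove that no power law holds: at every interaction strength, $\mathcal N_\infty$ grows as $N/\ln N$. The same law holds for Fock states with any fixed partial population imbalance, and we give its coefficient in closed form. Except at the self-trapped fixed point, we determine $N/\mathcal N_\infty$ up to an error that tends to zero. We also obtain Heller's exploration function for the balanced state.

## I. Introduction

Small closed quantum systems, such as atoms in a double well, can be prepared in a chosen state and followed in time. A basic question is how much of Hilbert space that state explores. Heller [1] related this to the probability of return. Cohen, Yukalov and Ziegler [2] developed his idea into a general picture of Hilbert-space localization, which was later tested on a four-site Bose–Hubbard model [3].

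The quantitative result of Ref. [2] concerns $N$ bosons on two sites with dimensionless interaction $u$. It is the scaling law
$$\mathcal N_\infty\approx (N+1)^{\alpha}f(u),\tag{1}$$
inferred from calculations with a few tens of particles. For $|N,0\rangle$ the exponent is $1/2$, as expected semiclassically. For the Equator preparation $|N/2,N/2\rangle$, the expected exponent was $1$ and the observed one was $0.84$. The discrepancy was left unexplained.

Several ingredients of an explanation are known. Discrete WKB theory [4,5] has been applied to the junction, including its Airy turning points [6,7]. The closest earlier work is that of Chuchem *et al.* [8]. They derived semiclassically the local density of states of the Equator preparation, which has inverse square-root edges, and estimated participation numbers of coherent states (see also [9]). Santos *et al.* [10] noticed that basis states of the equivalent spin model have energy distributions like those of a uniform chain. Such edges are fold caustics, which are familiar in Fock space [11]. In optics, a fold makes the second moment of the intensity logarithmically large [12].

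In this paper we turn these ingredients into a proved asymptotic law that replaces Eq. (1) for the Equator preparation, and we extend it to imbalanced Fock states. To our knowledge neither the law nor its constants have been obtained before. The main difficulty is that $\mathcal N_\infty$ is dominated by the edges of the energy shell, where WKB theory fails. An edge may also coincide with a fixed point or with the separatrix.

Section II recalls the localization measure, and Section III states the results. Section IV solves the Fock-space recursion with controlled errors. Sections V and VI treat the balanced and imbalanced preparations. Technical proofs are in the appendices.

## II. The localization measure

Let $p_\alpha=|\langle E_\alpha|\psi\rangle|^2$. The number of participating states up to time $t$ is the inverse purity of the time-averaged density matrix [1,2]. For a nondegenerate spectrum,
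$$\mathcal N_{\rm states}(t)^{-1}=\sum_{\alpha,\beta}p_\alpha p_\beta\,{\rm sinc}^2\frac{(E_\alpha-E_\beta)t}{2},\qquad \mathcal N_\infty^{-1}=\sum_\alpha p_\alpha^2,\tag{2}$$
where ${\rm sinc}\,x=\sin x/x$. The second quantity is the time-averaged return probability. The localization measure is $\mathcal F=\mathcal N_\infty/\mathcal N_E$, where $\mathcal N_E$ is the dimension of the energy shell.

## III. Bosonic Josephson junction

### A. Fock-space recursion

Up to a constant, the Hamiltonian is $\mathcal H=UL_z^2-JL_x$ with spin $j=N/2$. The Fock state $|j+m,j-m\rangle$ has $L_z=m$. Put
$$h=\frac{2}{N+1},\qquad u=\frac{(N+1)U}{J},\qquad z_k=kh,$$
$$V(z)=\frac{uz^2}{2},\qquad w(z)=\sqrt{1-z^2}.$$
Our $u$ differs from that of Ref. [2] by the factor $1+1/N$. We keep $u\ge0$ fixed and let $N\to\infty$.

The eigenvalue equation of $\mathsf H=h\mathcal H/J+uh^2/8$ at energy $\epsilon$ is exactly
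$$a_{k+1/2}\psi_{k+1}+a_{k-1/2}\psi_{k-1}=\tfrac12(d_{k+1/2}+d_{k-1/2})\psi_k,\qquad |k|\le j.\tag{3}$$
Here $a=w/2$ and $d=V-\epsilon$, and a subscript $b$ means evaluation at $z_b$. We call $k$ a site and $b=k+1/2$ a bond. Since $\mathsf H$ is a Jacobi matrix, its spectrum is simple. Each eigenvector is even or odd under $k\to-k$.

### B. Mean-field dynamics

The classical energy is $V(z)-w(z)\cos\varphi$. A Fock state is a circle of fixed $z$, and its energy shell extends between $\epsilon_\pm(z)=V\pm w$. The motion obeys $\dot z^2=P$, where
$$P=w^2-d^2=(\epsilon-\epsilon_-)(\epsilon_+-\epsilon)=1-\epsilon^2+(u\epsilon-1)z^2-\tfrac14u^2z^4 .\tag{4}$$

On $z\ge0$, the region $P\ge0$ is an interval $[z_1,z_2]$. For $|\epsilon|<1$ we have $z_1=0$. For $u>1$ there are also self-trapped orbits with $z_1>0$. They lie between the separatrix $\epsilon=1$ and the top energy $(u+1/u)/2$. Define
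$$\varrho=\frac1{\pi\sqrt P},\qquad T(\epsilon)=\int_{z_1}^{z_2}\frac{dz}{\sqrt P},\qquad \omega(\epsilon)=\frac{\pi}{2T}.\tag{5}$$
Thus $\varrho$ is the classical local density of states and $h\omega$ is the mean level spacing. Factoring the quartic gives
$$T=\frac{{\rm Re}\,K(\mu)}{\sqrt D},\qquad D=\sqrt{1-2u\epsilon+u^2},\qquad \mu=\frac{D+u\epsilon-1}{2D},\tag{6}$$
where $K$ is the complete elliptic integral with parameter $\mu$.

The function $\omega$ is bounded and is analytic away from $\epsilon=1$, with $|\omega'|\le C\omega/|1-\epsilon|$. Also $\omega(-1)=\sqrt{1+u}$. As $\epsilon\to1$,
$$\omega\to\sqrt{1-u}\quad(u<1),\qquad \omega=O(|1-\epsilon|^{1/4})\quad(u=1),$$
$$\omega=\frac{\pi\sqrt{u-1}}{-\ln|1-\epsilon|+O(1)}\quad(u>1).\tag{7}$$
We write $\omega_\pm=\omega(\epsilon_\pm)$, with $\omega(1)=0$ for $u\ge1$. Euler's constant is denoted by $\gamma$.

### C. Scaling laws

**Theorem 1.** For the state $|N/2,N/2\rangle$ and every $u\ge0$,
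$$\mathcal N_\infty^{-1}=\frac{2h}{\pi^2}\int_{-1+\delta_-}^{1-\delta_+}\frac{\omega(\epsilon)\,d\epsilon}{1-\epsilon^2}+o(h),\qquad \delta_\mp=\frac{h\sqrt{|1\pm u|}}{8e^\gamma}.\tag{8}$$

By Eq. (7), this means that
$$\frac{\pi^2N}{2\mathcal N_\infty}=C(u)+o(1)+\begin{cases}(\sqrt{1+u}+\sqrt{1-u})\ln N,&u\le1,\\[2pt] \sqrt{1+u}\,\ln N+\pi\sqrt{u-1}\,\ln\ln N,&u>1,\end{cases}\tag{9}$$
where Eq. (8) determines the constant $C(u)$.

**Theorem 2.** Consider Fock states with imbalance $z=mh=z_0+O(h)$, where $0<z_0<1$. Evaluate $w$, $\epsilon_\pm$ and $v_\pm=d\epsilon_\pm/dz=uz\mp z/w$ at $z$.

(a) If $u\,w(z_0)\ne1$, then
$$\mathcal N_\infty^{-1}=\frac{3h}{2\pi^2}\int_{\epsilon_-+\delta_-}^{\epsilon_+-\delta_+}\frac{\omega(\epsilon)\,d\epsilon}{(\epsilon-\epsilon_-)(\epsilon_+-\epsilon)}+o(h),\qquad \delta_\pm=\frac14\left(\frac{wh^2v_\pm^2}{2e^{2\gamma}}\right)^{1/3}.\tag{10}$$

(b) If $u\,w(z_0)=1$, so that the circle passes through the self-trapped fixed point, then
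$$\mathcal N_\infty^{-1}\sim\frac{(\omega_-+\frac53\omega_+)\ln N}{\pi^2wN}.$$

Negative imbalances follow by symmetry. To leading order, all cases are summarized by
$$\boxed{\;\mathcal N_\infty\sim\frac{\pi^2\sqrt{1-z^2}}{\nu_-\omega_-+\nu_+\omega_+}\,\frac{N}{\ln N}\;}\tag{11}$$
Here $\nu_\pm=2$ for the Equator preparation, $\nu_+=5/3$ at the self-trapped fixed point, and $\nu_\pm=1$ in all other cases.

**Theorem 3.** For the state $|N/2,N/2\rangle$ and fixed $\tau=Jt>0$,
$$\mathcal N_{\rm states}(t)^{-1}\sim\frac{2\ln N}{\pi^2N}\sum_\pm G(\omega_\pm,\tau),\qquad G(\omega,\tau)=\frac\pi\tau\sum_{r\in\mathbb Z}\Big(1-\frac{\pi|r|}{\omega\tau}\Big)_+ ,\tag{12}$$
with $G(0,\tau)=\pi/\tau$.

## IV. Solution of the recursion

Below, $c$ and $C$ are positive constants independent of $N$ and $\epsilon$. The notation $A\asymp B$ means $cB\le A\le CB$. A prime on $P$ denotes $\partial_z$, and a dot now denotes $\partial_\epsilon$.

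### A. Exact identities

Equation (3) says that the two expressions in
$$\chi_k=a_{k+1/2}\psi_{k+1}-\tfrac12d_{k+1/2}\psi_k=\tfrac12d_{k-1/2}\psi_k-a_{k-1/2}\psi_{k-1}$$
agree. For a real solution, define on each bond
$$Q_b=a_b^2(\psi_k^2+\psi_{k+1}^2)-a_bd_b\psi_k\psi_{k+1}.$$
This equals both $\chi_k^2+\frac14P_b\psi_k^2$ and $\chi_{k+1}^2+\frac14P_b\psi_{k+1}^2$. Therefore
$$Q_{k+1/2}-Q_{k-1/2}=\tfrac14(P_{k+1/2}-P_{k-1/2})\psi_k^2 .\tag{13}$$
This is a discrete version of Sonin's classical identity [13].

Near the lower edge of the shell, let $y_k=\psi_k$. Near the upper edge, let $y_k$ be $\psi_k$ with alternating signs. Then
$$a_{k+1/2}(y_{k+1}-y_k)-a_{k-1/2}(y_k-y_{k-1})=g_ky_k,\tag{14}$$
where $g_k$ is the mean over the two adjacent bonds of $\epsilon_--\epsilon$ or of $\epsilon-\epsilon_+$, respectively.

Where $P_b>0$, introduce Prüfer variables [14] and a local wavenumber $\kappa\in(0,\pi)$:
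$$P_b^{-1/4}\big(\chi_k+\tfrac i2\sqrt{P_b}\,\psi_k\big)=\sqrt{I_k}\,e^{i\theta_k},\qquad \cos\kappa=d/w .$$
Then
$$I_k=\frac{Q_b}{\sqrt{P_b}},\qquad \psi_k^2=\frac{4I_k\sin^2\theta_k}{\sqrt{P_b}}.\tag{15}$$

For any $\epsilon$, the *outer* solution is the one that satisfies Eq. (3) at $k=j$. An *inner* solution is one that is even or odd. At a site $m\geq0$, define
$$\mathcal M_R=\tfrac12\psi_m^2+\sum_{k>m}\psi_k^2,\qquad \mathcal M_L=\tfrac12\sum_{|k|\le m}\psi_k^2-\tfrac12\psi_m^2 .$$
An eigenvector has squared norm $2(\mathcal M_L+\mathcal M_R)$.

Differentiating Eq. (3) shows that $a_b(\psi_k\dot\psi_{k+1}-\psi_{k+1}\dot\psi_k)$ decreases by $\psi_k^2$ across site $k$. Hence $\psi_m\dot\chi_m-\chi_m\dot\psi_m$ equals $\mathcal M_R$ for the outer solution and $-\mathcal M_L$ for an inner one. Their phases at $m$ therefore obey
$$\dot\theta_R=-\frac{\mathcal M_R}{2I_m}+O(1/P),\qquad \dot\theta_L=\frac{\mathcal M_L}{2I_m}+O(1/P).\tag{16}$$

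### B. Levels and weights

The local small parameter is
$$\Lambda(z)=h\,\frac{|P'|+\sqrt P}{P^{3/2}} .$$

**Lemma 1.** Take two sites in $[z_1,z_2]$ at which $\Lambda\le\lambda$, with $\lambda$ small. Between them, every real solution satisfies $I_k=I\,[1+O(\lambda)]$ for some constant $I$. The phase advances by $\sum\kappa_b+O(\lambda)$, and
$$h\sum\psi_k^2=2I\Big\{[1+O(\lambda)]\int\frac{dz}{\sqrt P}+O\Big(\frac h{\min P}\Big)\Big\}.\tag{17}$$

Split $T=T_L+T_R$ at the point $z_m$. Put $\lambda=\Lambda(0)$ if $m=0$. If $z_m$ is bounded away from zero, put $\lambda=\Lambda(z_m)+h/|1-\epsilon|$.

**Lemma 2.** If $P(z_m)>0$ and $\lambda$ is small, the outer solution satisfies
$$h\mathcal M_R=2I_mT_R[1+O(\lambda^{1/4})],\qquad h/P(z_m)\le C\lambda T_R .$$
If $z_m$ is bounded away from zero, the same holds for the inner solutions with $R$ replaced by $L$.

The proofs are in Appendices A and B.

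By Eq. (16), $\dot\theta_R=-T_R/h$ and $\dot\theta_L=T_L/h$, with relative error $O(\lambda^{1/4})$. The eigenvalues of a given parity are the solutions of $\theta_L-\theta_R\in\pi\mathbb Z$. Combining this with Eq. (15), we obtain for consecutive levels of one parity and normalized eigenvectors
$$\epsilon_{\alpha+1}-\epsilon_\alpha=2h\omega,\qquad I_m=\frac{h\omega}{2\pi},\qquad p_\alpha=2h\omega\varrho\,\sin^2\theta_\alpha .\tag{18}$$
Each relation has relative error $O(\lambda^{1/4})$.

For $m=0$ only even levels contribute. They satisfy $\chi_0=0$, so Eq. (18) holds with $\sin^2\theta_\alpha=1$.

### C. Turning points

Let $z_t$ be a turning point bounded away from $0$ and $1$. Put $\sigma=|P'(z_t)|$ and $\ell=(h^2w^2/\sigma)^{1/3}$. Let $x$ be the distance from $z_t$ in units of $\ell$, positive on the forbidden side.

**Lemma 3.** Suppose $h/\sigma^2\to0$. Take the outer solution if $z_t=z_2$ and an inner solution if $z_t=z_1$. Let $I$ be the value of $I_k$ at an allowed site where $\Lambda\to0$. Then, up to an overall sign,
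$$Y=\frac{(\sigma\ell)^{1/4}}{\sqrt{4\pi I}}\,y_k\;\longrightarrow\;{\rm Ai}(x).\tag{19}$$
The convergence is locally uniform in $x$ and holds also for the first difference quotient. Moreover, $Y^2\le C/x$ for $x\ge1$.

The proof is in Appendix C.

## V. Equator preparation

### A. Exact calculation: $\mathcal N_\infty$

We prove Theorem 1. Put $\delta=1-|\epsilon|$ and fix a large number $M$.

*Interior.* For $\delta\ge Mh$ we have $\lambda\asymp h/\delta$. Equation (18) gives
$$\sum_{\delta\ge Mh} p_\alpha^2=\frac{2h}{\pi^2}\int_{-1+Mh}^{1-Mh}\frac{\omega\,d\epsilon}{1-\epsilon^2}+O(hM^{-1/4}).\tag{20}$$
The error is bounded by $Ch\int_{Mh}^1(h/\delta)^{1/4}\,d\delta/\delta$.

*Stable edges.* The quadratic form of $\mathsf H+1$ is
$$\sum_b\Big\{a_b(\psi_{k+1}-\psi_k)^2+\tfrac12[1+\epsilon_-(z_b)](\psi_k^2+\psi_{k+1}^2)\Big\}.$$
Here $1+\epsilon_-(z)\ge\omega_-^2z^2/2$, with equality up to $O(z^4)$. In the variable $z/\sqrt h$, this form divided by $h$ tends to that of a harmonic oscillator of frequency $\omega_-$.

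The confinement is uniform in $h$. By the min–max principle, the low eigenvalues and eigenvectors therefore converge to those of the oscillator. The eigenvectors converge locally uniformly, because the form controls the discrete $H^1$ norm on bounded sets. For fixed $l$, the $l$th even level has
$$\frac{\delta}{h}\to\omega_-\big(2l+\tfrac12\big),\qquad \frac{p_l}{\sqrt h}\to\sqrt{\frac{\omega_-}{\pi}}\;c_l,\qquad c_l=4^{-l}\binom{2l}{l}.$$

Watson's formula for the Landau constants [15] states that
$$\sum_{l\le L}c_l^2=\frac{\ln L+\gamma+4\ln2}{\pi}+o(1).$$
With $L\simeq M/(2\omega_-)$, the levels with $\delta<Mh$ contribute
$$\frac{h\omega_-}{\pi^2}\Big[\ln\frac{Mh}{\delta_-}+o(1)\Big],$$
where first $N\to\infty$ and then $M\to\infty$. This extends the integral in Eq. (20) to $-1+\delta_-$.

For $u<1$ the upper edge is treated in the same way after alternating the signs, using $1-\epsilon_+(z)\ge(1-u)z^2/2$.

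*Upper edge for $u\ge1$.* We show that the levels with $\epsilon>1-Mh$ satisfy
$$\sum p_\alpha=O(\sqrt h),\qquad \max p_\alpha=o(\sqrt h).\tag{21}$$
Use Eq. (14) for even solutions with $y_0=1$.

At $\epsilon=1-Mh$ we have $|g_k|\le C_Mh$ for $|k|\le h^{-1/2}$. Hence $y_k\ge1/2$ for $|k|\le n=\lfloor c_Mh^{-1/2}\rfloor$. By Sturm comparison, the same holds at all higher energies. The vector with entries $(-1)^k$ on $|k|\le n$ then has overlap at least $(n+\frac12)\sqrt{p_\alpha}$ in modulus with each of these eigenvectors. Bessel's inequality gives $\sum p_\alpha\le4/(2n+1)$, which is the first claim.

Suppose next that $p_\alpha\ge c\sqrt h$ along a sequence, so that $\sqrt h\sum y_k^2\le1/c$. Put $e=(\epsilon_\alpha-1)/h$ and $x=k\sqrt h$. If $e\to\infty$, then $g_k>0$ and $y_k\ge1$ on arbitrarily long $x$-intervals, a contradiction. Otherwise, along a subsequence, $e$ converges and $y$ tends to a nonzero square-integrable solution of
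$$y''=[2e-(u-1)x^2]\,y .$$
No such solution exists. For $u=1$ this is elementary, and for $u>1$ all solutions oscillate with amplitude $\asymp|x|^{-1/2}$. This proves Eq. (21).

These levels thus contribute $o(h)$ to $\sum p_\alpha^2$. By Eq. (7), so does the part of Eq. (8) with $\epsilon>1-Mh$. Letting $M\to\infty$ proves Theorem 1. ∎

### B. Exact calculation: $\mathcal N_{\rm states}(t)$

Divide the energy axis into windows of length $h$, and let $q_n$ be the total weight in window $n$. By Eq. (18), $q_n\le Ch/\sqrt\delta$ for $\delta\ge Mh$. The remaining levels carry total weight $O(\sqrt h)$, by Section V A. Hence $\sum q_n^2=O(h\ln N)$.

The kernel in Eq. (2) is at most $C/[1+(n-n')^2]$, so we may apply Young's convolution inequality. The windows outside $h\ln N\le\delta\le1/\ln N$ have $\sum q_n^2=O(h\ln\ln N)$, and discarding them changes Eq. (2) by $o(h\ln N)$. Discarding pairs more than $L$ windows apart changes it by $O(h\ln N/L)$.

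In the remaining range, $\lambda\to0$ and $\omega\to\omega_\pm$ uniformly. The levels locally form a lattice of spacing $2h\omega$ with weights $2h\omega\varrho$. The sum over $\beta$ is therefore $2h\varrho\,[G+o(1)+O(1/L)]$, where
$$G=\omega_\pm\sum_{l\in\mathbb Z}{\rm sinc}^2(l\omega_\pm\tau).$$
For $\omega_\pm=0$ this is understood as the limiting integral. Poisson summation gives the form of $G$ in Eq. (12). Each edge has $\int\varrho^2d\epsilon\sim\ln N/(2\pi^2)$. Letting $L\to\infty$ proves Theorem 3. ∎

## VI. Imbalanced preparations

We now prove Theorem 2. Fix a small $\eta>0$. Near either edge, let $\delta$ be the distance from that edge, positive inside the shell.

### A. Away from the edges

For $nh$ small, the vector $(\mathsf H-V(z))^n|m\rangle$ has norm at most $(w+Cnh)^n$. Taking $n\simeq\sqrt N$ shows that the levels more than $\eta$ outside the shell have exponentially small total weight.

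Each fixed moment of $\mathsf H$ in the state $|m\rangle$ converges to that of a uniform chain. The measure $\sum p_\alpha\delta_{\epsilon_\alpha}$ therefore converges weakly to $\varrho\,d\epsilon$.

In the interior $[\epsilon_-+\eta,\epsilon_+-\eta]$, Lemma 1 on a fixed neighborhood of $z$ gives $I\le Ch$, and hence $p_\alpha\le Ch$. Finitely many intervals of total length $\eta'$ thus contribute at most $Ch\,[\eta'+o(1)]$ to $\sum p_\alpha^2$.

In case (a), we remove in this way a neighborhood of the separatrix and of all energies with $T_L=T_R$. The ratio $T_L/T$ is analytic on each side of the separatrix and tends to $0$ or $1$ at the adjoining edge. So only finitely many such energies lie outside the neighborhood of the separatrix.

On the rest of the interior, Eq. (18) gives $p_\alpha^2=F\sin^4\theta_\alpha$ with $F=(2h\omega\varrho)^2$. We use
$$\sin^4\theta=\tfrac38-\tfrac12\cos2\theta+\tfrac18\cos4\theta .\tag{22}$$
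At an eigenvalue, $\theta_L\equiv\theta_R\pmod\pi$, so either phase may be used. Between consecutive levels of one parity, the chosen phase changes by $\phi\,[1+O(\lambda^{1/4})]$, where $\phi=\pi T_L/T$ or $\phi=-\pi T_R/T$. Hence, for $r=1,2$,
$$e^{2ir\theta_\alpha}=\frac{e^{2ir\theta_{\alpha+1}}-e^{2ir\theta_\alpha}}{e^{2ir\phi}-1}+O\Big(\frac{\lambda^{1/4}|\phi|}{|\sin r\phi|}\Big).\tag{23}$$

Here $\lambda=O(h)$ and $\sin r\phi$ is bounded away from zero. Summation by parts shows that the cosines contribute $O(h^{5/4})$. The constant term, summed over both parities, gives
$$2\cdot\frac38\int\frac{F\,d\epsilon}{2h\omega}=\frac{3h}2\int\omega\varrho^2\,d\epsilon,$$
which is the integrand of Eq. (10). We then let $\eta'\to0$.

### B. Edges

Consider an edge at which $v=v_\pm$ is bounded away from zero. Put $\Delta=(wh^2v^2/2)^{1/3}\asymp h^{2/3}$.

For $M\Delta\le\delta\le\eta$ we have $\lambda\asymp h\delta^{-3/2}$. Choose the phase belonging to the shorter of $T_L$ and $T_R$. That time is $\sqrt\delta$ times a smooth positive function, so $|\phi|\asymp\omega\sqrt\delta$ is small.

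The function $F/(e^{2ir\phi}-1)$ is then $O(h^2\delta^{-3/2})$, with derivative $O(h^2\delta^{-5/2})$. Summation by parts in Eq. (23) contributes $O(hM^{-3/2})$. The remainders contribute
$$O\Big(h\int_{M\Delta}^{\eta}\lambda^{1/4}\,\frac{d\delta}{\delta}\Big)=O(hM^{-3/8}).$$
This range therefore also reproduces Eq. (10). The argument remains valid when the edge lies on the separatrix.

It remains to treat $-\eta\le\delta\le M\Delta$. Suppose first that the edge is not on the separatrix. Equation (18), applied at a reference site well inside the allowed interval, gives the level spacing and $I=h\omega/2\pi$.

For bounded $\delta/\Delta$ we have $\sigma\ell\simeq2w\Delta$ and $x\simeq-\delta/\Delta$. Lemma 3 yields
$$p_\alpha=\frac{2h\omega}{\sqrt{2w\Delta}}\big[{\rm Ai}^2(-\delta/\Delta)+o(1)\big].$$
The bound $Y^2\le C/x$ allows dominated convergence on the forbidden side. Both parities together contribute
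$$\frac{2h\omega_\pm}{w}\int_{-M}^\infty{\rm Ai}^4(x)\,dx+o(h).$$

Appendix D shows that
$$\int_{-M}^\infty{\rm Ai}^4\,dx=\frac{3}{8\pi^2}\ln\frac{M}{x_0}+o(1),\qquad x_0=\tfrac14e^{-2\gamma/3}.\tag{24}$$
This extends the integral in Eq. (10) down to $\delta=x_0\Delta=\delta_\pm$.

Suppose now that the edge is $1+O(h)$ with $u>1$. For $|\epsilon-1|\ge Ah$, with $A$ a large constant, the reference site still gives spacing $\asymp h\omega$ and $I\asymp h\omega$. By Lemma 3, these levels contribute at most $C_Mh\int\omega\,dx/(1+|x|)^2$. This is $o(h)$, because $\omega\to0$ at each fixed $x$.

For $|\epsilon-1|<Ah$, take a short fixed interval in the allowed region. Let $\Theta_k$ be the partial sums of $\kappa_b$ on it at $\epsilon=1$. If the interval is short enough, Lemma 1 shows that $\theta_k-\Theta_k$ varies as little as we wish for each of these eigenvectors. Their overlaps with the vector $e^{i\Theta_k}$ on that interval are then at least $c\sqrt I/h$ in modulus.

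Bessel's inequality gives $\sum I\le Ch$. Since $p_\alpha\le Ch^{-1/3}I$ by Lemma 3, these levels contribute $O(h^{4/3})$. The corresponding part of the integral in Eq. (10) is also negligible, by Eq. (7).

Letting $M\to\infty$ proves part (a). ∎

### C. The self-trapped fixed point

In case (b), the interior contributes $O(h)$ and the lower edge is treated as above. At the upper edge, measure $\delta$ from the top energy, which is $\epsilon_+(z)+O(h^2)$.

The oscillator argument of Section V A applies around $\pm z_0$. It shows that the levels with $\delta<Mh$ contribute $O_M(h)$.

For $Mh\le\delta\le\eta$ we have $\lambda\asymp h/\delta$ and $\phi\simeq\pi/2$. By Eq. (23), the term $\cos2\theta$ contributes $O(h)$. The term $\cos4\theta$ is resonant, so we need the phase itself.

Let $S_L$ and $S_R$ be the integrals of $\pi-\kappa$ over $[z_1,z]$ and $[z,z_2]$. At both turning points $\sigma^2\asymp\delta$, so Lemma 3 applies as $\delta/h\to\infty$. The phase of ${\rm Ai}(-X)$ is $\frac23X^{3/2}+\frac\pi4+o(1)$, and $\frac23X^{3/2}$ is the limit of $h^{-1}\int(\pi-\kappa)\,dz$ over the last $X$ Airy lengths. Lemma 1 transports the phase to site $m$. Replacing $\sum\kappa_b$ by an integral costs $O(h\max|\kappa'|)=o(1)$. Thus
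$$\theta\equiv-\frac{S_L}h-\frac\pi4+o(1)\equiv\frac{S_R}h+\frac\pi4+o(1)\pmod\pi .$$
It follows that $\cos4\theta=\cos[2(S_L-S_R)/h]+o(1)$.

Replacing $z$ by $z_0$ changes $(S_L-S_R)/h$ by only $O(\sqrt\delta)$. Since $\dot\kappa=1/\sqrt P$, we have $\partial_\delta(S_L-S_R)=T_L-T_R$. To evaluate this, parametrize the orbit by
$$u^2z^2=2(u\epsilon-1)+2D\sin\beta,\qquad D=\sqrt{2u\delta}.$$
Then $dz/\sqrt P=d\beta/(uz)$, and $z_0$ corresponds to $\sin\beta=D/2$. Expanding,
$$T_L-T_R=\frac{u^2+1}{uz_0(u^2-1)}\sqrt{2u\delta}+O(\delta).$$
Hence $S_L-S_R=c_1\delta^{3/2}[1+O(\sqrt\delta)]$ with $c_1>0$.

The argument of the cosine changes by $O(\sqrt\delta)$ per level, so the sum may be replaced by an integral. The substitution $s=(S_L-S_R)/h$ gives
$$\int_{Mh}^\eta\cos\frac{2(S_L-S_R)}h\,\frac{d\delta}\delta=\frac13\ln N+O_M(1).$$
The phase error $o(1)$ adds at most a multiple of $\ln N$ that tends to zero as $M\to\infty$. By Eq. (22), the upper edge contributes
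$$\frac{2h\omega_+}{\pi^2w}\Big(\frac38+\frac1{24}+o(1)\Big)\ln N\sim\frac53\,\frac{\omega_+\ln N}{\pi^2wN}.$$
This proves part (b). ∎

## VII. Discussion and Conclusion

The exponent $0.84$ is not asymptotic, and Theorem 1 indicates why it was observed. At $u=0$, Eq. (8) becomes
$$\mathcal N_\infty\simeq\frac{\pi^2(N+1)}{4\,[\ln(N+1)+\gamma+3\ln2]} .$$
Its logarithmic slope is $1-1/[\ln(N+1)+\gamma+3\ln2]$. This runs from $0.82$ to $0.84$ over the sizes $20\le N\le32$ used in Ref. [2]. Likewise, the limit of $\mathcal N_\infty\ln N/N$ in Eq. (9) has a cusp maximum at exactly $u=1$, close to the maximum reported near $u=1.1$.

The constants can be checked by hand at $u=0$ and $N=4$. For $m=0$, the exact value of $\mathcal N_\infty^{-1}$ is $11/32\approx0.344$, and the formula above gives $0.346$. For $m=1$, the exact value is $1/4$. The asymptotic form of Eq. (10), $(h/\pi^2w)\ln(32e^\gamma w^2/hz)$, gives $0.252$.

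The results also bear on the localization measure. If $\mathcal N_E\asymp N$ counts the levels in the shell, then $\mathcal F\asymp1/\ln N\to0$. The cause is the caustic at the edges, while the weights in the interior are not suppressed. A vanishing $\mathcal F$ alone therefore does not establish strong localization.

The alternative definition of $\mathcal N_E$ in Ref. [2], through the integral of the squared classical density, diverges for these states. If we set $\mathcal N_E^{-1}=h\int\omega\varrho^2d\epsilon$ with the cutoffs $\delta_\pm$, then $\mathcal F\to1/2$ in Theorem 1 and $\mathcal F\to2/3$ in Theorem 2(a).

The exploration function carries the same logarithm. By Theorem 3,
$$\mathcal N_{\rm states}(t)\sim\frac{\pi NJt}{4\ln N}\qquad\text{for }0<Jt\le\frac{\pi}{\sqrt{1+u}},$$
independently of $u$. For $u\ge1$, the upper edge keeps contributing a term proportional to $1/t$ to $\mathcal N_{\rm states}^{-1}$ at all later fixed times.

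We have not treated the crossovers in which the imbalance tends to $0$ or $\pm1$, or the constant term in Theorem 2(b). For self-trapped energies, the infinite-time average in Eq. (2) includes tunneling between the two islands.

## Appendix A: Proof of Lemma 1

Since $P''$ is bounded, on any interval where $P$ is monotone we have
$$|P'(z)^2-P'(\tilde z)^2|\le C\,|P(z)-P(\tilde z)|.\tag{A1}$$
On $z\ge0$, the function $P$ first increases and then decreases; the increasing part may be absent. Comparing each point with the endpoint on its own side of the maximum, Eq. (A1) gives $\Lambda\le C\lambda$ on the whole interval.

Put $\zeta_k=\sqrt{I_k}\,e^{i\theta_k}$ and $s=\frac14\ln(P_{b+1}/P_b)$. Equation (3) is equivalent to
$$\zeta_{k+1}=e^{i\kappa_b}\zeta_k\cosh s-e^{-i\kappa_b}\bar\zeta_k\sinh s .$$
Therefore
$$\ln\zeta_{k+1}-\ln\zeta_k=i\kappa_b-s\,e^{-2i(\theta_k+\kappa_b)}+O(s^2).\tag{A2}$$

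On a monotone piece, Eq. (A1) gives $|P'|\le\sigma_0+C\sqrt P$, where $\sigma_0$ is the value of $|P'|$ at the end with smaller $P$. Hence
$$\sum\frac{s^2}{\sqrt P}\le Ch\int\frac{\sigma_0+\sqrt P}{P^{5/2}}\,|dP|\le C\lambda .\tag{A3}$$

From Eq. (A2),
$$e^{-2i\theta_k}=\frac{e^{-2i\theta_k}-e^{-2i\theta_{k+1}}+O(s)}{1-e^{-2i\kappa_b}},\qquad |1-e^{-2i\kappa_b}|\ge2\sqrt{P_b}.$$
Let $f$ be an algebraic function of $z$ of bounded degree. The real and imaginary parts of $f/(1-e^{-2i\kappa})$ then have a bounded number of monotonicity intervals. Summation by parts gives
$$\Big|\sum f_ke^{-2i\theta_k}\Big|\le C\max\frac{|f|}{\sqrt P}+C\sum\frac{|fs|}{\sqrt P}.\tag{A4}$$

Take first $f=(P_{b+1}-P_b)e^{-2i\kappa_b}/(4P_b)$, which equals $se^{-2i\kappa_b}+O(s^2)$. Equations (A2)–(A4) give the claims about $I_k$ and $\theta_k$.

Next take $f=h/\sqrt P$. The right side of Eq. (A4) is then $O(h/\min P)$. Inserting $\psi_k^2=2I_k(1-\cos2\theta_k)/\sqrt{P_b}$ gives Eq. (17). ∎

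## Appendix B: Proof of Lemma 2

Put $\xi=\lambda^{1/2}$. We cut the sums at a point $z_c$ near the turning point. Rounding $z_c$ to a bond changes $P(z_c)$ by a relative amount $O(\lambda^{1/4})$.

**Outer solution.** Let $P_*=\max_{z\ge z_m}P$ and $\sigma_*=|P'(z_m)|+\sqrt{P_*}$. Choose $z_c$ on the decreasing side with $P(z_c)=\xi P_*$.

By Eq. (A1), $|P'|\le C\sigma_*$ on $[z_m,z_2]$. This implies
$$\Lambda(z_c)\le C\lambda\xi^{-3/2}=C\lambda^{1/4},\qquad T_R\ge c\sqrt{P_*}/\sigma_* .$$
The second bound gives $h/P(z_m)\le C\lambda T_R$. Lemma 1 therefore applies on $[z_m,z_c]$, with total error $O(\lambda^{1/4}I_mT_R)$.

The function $-P'=2z(1-u\epsilon+u^2z^2/2)$ increases wherever it is positive. Summing Eq. (13) up to the last bond, where $Q=0$, gives
$$h\sum_{z_k>z_c}\psi_k^2\le\frac{4Q(z_c)}{|P'(z_c)|}.\tag{B1}$$
The same concavity gives
$$|P'(z_c)|\ge\frac{P_*}{2(z_c-z_m)}\ge\frac{\sqrt{P_*}}{2T_R}.$$
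So the right side of Eq. (B1) is $O(\sqrt\xi\,I_mT_R)$. The omitted part of $T_R$ is at most $2\sqrt{P(z_c)}/|P'(z_c)|=O(\sqrt\xi\,T_R)$. Since $\sqrt\xi=\lambda^{1/4}$, the claim follows.

**Inner solutions, $\epsilon<1$.** Here $\Lambda(0)=h/(1-\epsilon^2)\le C\lambda$ and $T_L\ge z_m\geq c$. Lemma 1 on $[0,z_m]$ gives the result directly.

**Inner solutions, $\epsilon>1$.** Put $\sigma=P'(z_1)=2z_1D$. We have
$$z_1^2z_2^2=\frac{4(\epsilon^2-1)}{u^2},\qquad \max P=\frac{D^2}{u^2}.$$
Thus $\sigma^2\ge c(\epsilon-1)\max P$. The factors $\epsilon-1$ and $\max P$ cannot both be small, so $h/\sigma^2\le C\lambda$.

Also, $\sigma\le|P'(z_2)|$ and Eq. (A1) give $\sigma\le|P'(z_m)|+C\sqrt{P(z_m)}$. With $P_*=\min(P(z_m),\sigma^2)$, it follows that
$$h\sigma/P_*^{3/2}\le C\lambda,\qquad T_L\ge c\sqrt{P_*}/\sigma .$$
In particular, $h/P_*\le C\lambda T_L$. Choose $z_c$ on the increasing side with $P(z_c)=\xi P_*$. Then $\Lambda(z_c)\le C\lambda^{1/4}$, and Lemma 1 applies on $[z_c,z_m]$ as before.

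It remains to bound the sum below $z_c$. Let $k_0$ be the first nonnegative site. In the barrier $[0,z_1)$ we have $g_k>0$, so by Eq. (14) and parity, $|\psi_k|$ increases with $k$.

On $[0,z_1/2]$ we have $g_k\ge c(\epsilon-1)$, and $z_1^2\ge c(\epsilon-1)$. Across this stretch, $|\psi_k|$ therefore grows by a factor of at least $c(\epsilon-1)^2/h^2$, which is large. In particular, $\psi_k^2\ge2\psi_{k_0}^2$ on $[z_1/2,z_1]$.

Sum Eq. (13), starting from $Q_{k_0+1/2}\ge\frac14P_{k_0+1/2}\psi_{k_0}^2$. At the first bond $b$ with $P_b>0$, we obtain
$$Q_b\ge\frac14\sum_{k_0<k<b}(P_{k+1/2}-P_{k-1/2})(\psi_k^2-\psi_{k_0}^2),$$
and every term is nonnegative.

Furthermore, $P'\ge\sigma/2$ on $[z_1/2,z_c]$. Below $z_1$ this holds because $P'/z$ decreases, and above $z_1$ it follows from Eq. (A1). Continue the sum to $z_c$, and use monotonicity to bound the sites below $z_1/2$. This gives
$$h\sum_{0\le z_k<z_c}\psi_k^2\le\frac{C\,Q(z_c)}{\sigma},\tag{B2}$$
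valid whenever $0<P(z_c)\le c\sigma^2$ on the increasing side.

For our choice of $z_c$, the right side is $O(\sqrt\xi\,I_mT_L)$. The omitted part of $T_L$ is $O(\sqrt\xi\,T_L)$. This proves the claim. ∎

## Appendix C: Proof of Lemma 3

In the variable $x$, the mesh $h/\ell$ tends to zero. The relative nonlinearity of $P$ on bounded $x$-intervals is $O(\ell/\sigma)$, which also tends to zero. Equation (14) therefore becomes a consistent discretization of $Y''=xY$.

At $x=-X$ we have $\Lambda\asymp X^{-3/2}$. By Lemma 1, $I_k/I=1+O(X^{-3/2})+o(1)$ there. The definition of $I_k$ turns this into
$$\frac{\pi\,(Y'^2+XY^2)}{\sqrt X}=1+O(X^{-3/2})+o(1).\tag{C1}$$
The Cauchy data at a fixed large $X$ are thus bounded. Every subsequence has a further subsequence converging to a solution of Airy's equation.

Equation (B1) or (B2) bounds the discrete version of $\int_{-X}^\infty Y^2dx$ by $C\sqrt X$. The limit is therefore a multiple of ${\rm Ai}$. Letting $X\to\infty$ in Eq. (C1) shows that the multiple is $\pm1$.

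On the forbidden side, $g_k>0$. Equation (14), started from the boundary or from the center, shows that $|y_k|$ decreases away from $z_t$. Together with the bound on $\int Y^2dx$, this gives $Y^2\le C/x$. ∎

## Appendix D: The Airy integral

The large-argument expansion of ${\rm Ai}$ shows that Eq. (24) holds for some constant $x_0$. Consequently, as $s\downarrow0$,
$$\int e^{2sx}{\rm Ai}^4(x)\,dx=-\frac3{8\pi^2}\,[\ln(2sx_0)+\gamma]+o(1).$$

For ${\rm Re}\,s>0$ it is known [16] that
$$\int e^{sx}{\rm Ai}^2(x)\,dx=\frac{e^{s^3/12}}{2\sqrt{\pi s}} .$$
Plancherel's theorem then gives, for real $s>0$,
$$\int e^{2sx}{\rm Ai}^4\,dx=\frac{e^{s^3/6}}{8\pi^2}\int_{-\infty}^\infty\frac{e^{-st^2/2}\,dt}{\sqrt{s^2+t^2}}=\frac{e^{5s^3/12}}{8\pi^2}K_0(s^3/4),$$
where $K_0$ is the modified Bessel function. The last expression is $[3\ln(2/s)-\gamma]/(8\pi^2)+o(1)$. Comparing the two expansions gives $x_0=\frac14e^{-2\gamma/3}$.
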